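# Compositional Refinement of Probabilistic Automata Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A refinement relation is compositional if it is preserved when both systems are placed in the same context. For probabilistic automata, the coarsest compositional refinement that preserves trace distributions is probabilistic forward simulation, which also characterizes may testing. We show that this relation is undecidable for finite-state automata, as are must testing and the induced equivalences. The result holds for one fixed specification with twelve states and no probabilities. It also holds for one fixed implementation with three states, whose only source of randomness is a fair coin. No algorithm can even distinguish the instances where refinement holds from those where finite tests tell the two systems apart with probability arbitrarily close to 1. We show that the problem is $\Pi^0_1$-complete, and identify fragments in which it is decidable.

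## 1 Introduction

Three decades ago, Segala studied what it should mean for one randomized concurrent system to implement another [19]. The obvious answer is that every distribution over traces that a scheduler can produce in the implementation can also be produced in the specification. This relation is not preserved by parallel composition. Closing it under all contexts gives the *trace distribution precongruence*, which guarantees that a component can be replaced by its implementation in any client. Lynch, Segala and Vaandrager proved that the precongruence coincides with *probabilistic forward simulation* [13]. Deng, van Glabbeek, Hennessy and Morgan proved that the same simulation characterizes may testing, and that a variant characterizes must testing [5,6].

Without probabilities, simulation is decidable in polynomial time. A probabilistic forward simulation, however, relates a state of the implementation to a *distribution* over states of the specification, so the usual fixpoint iteration need not terminate. To our knowledge, it has remained open whether the relation is decidable for finite-state automata with cycles.

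In this paper, we show that it is not, even if the specification is an ordinary labelled transition system. In that case trace distribution inclusion is decidable, so the undecidability is caused by compositionality itself.

Our argument resembles an idea from the work of Dimitrova, Finkbeiner and Torfah on probabilistic hyperproperties [7]. A scheduler that sees the whole state can be tied down by a constraint that compares several of its executions. They state such a constraint in a temporal logic, and thereby force a scheduler to run a probabilistic automaton blindly. We show that the definition of refinement already imposes constraints of this kind. The scheduler of the specification does not know which question the context will ask next, so a single distribution $\nu$ must be ready for all of them. Two alternative questions can demand
$$\nu(\{p,z\})\ \ge\ \tfrac12\ \ge\ \nu(\{q,z\}),$$
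which forces $\nu(p)\ge\nu(q)$, although no execution contains both questions. With such comparisons we make the scheduler carry out linear arithmetic on its own probabilities. The system it computes is the self-composition of an encoding of Post's correspondence problem.

We complement the lower bound with a procedure that refutes every false instance. We also show that, for non-probabilistic specifications, the problem becomes decidable if we remove the coins of the implementation, the choices of the implementation, or the nondeterminism of the specification.

**Related work.** Testing of systems with both probability and nondeterminism goes back to Yi and Larsen [21], and a simulation characterization was given by Jonsson and Yi [12]. The testing preorders are completely axiomatized for loop-free processes [5]. McIver, Rabehaja and Struth remark that simulation equivalence is decidable for finite automata and that no efficient procedure is known [14]. For the relation defined below, this decidability does not extend from loop-free automata to automata with cycles. Neighbouring relations are decidable: simulation between states [2], and bisimilarity between distributions [8,10]. For non-probabilistic objects, Attiya and Enea connect forward simulation to the preservation of hyperproperties in client programs [1].

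The closest lower bounds are due to Fijalkow, Kiefer and Shirmohammadi, for the non-compositional trace refinement of labelled Markov decision processes [9], and to Murawski and Ouaknine, for refinement of probabilistic programs [15]. Like the proof in [7], they rest on Rabin's probabilistic automata. That route requires a probabilistic specification, which we do not have.

Some of our tools are classical. The encoding of word pairs by matrices is Paterson's [16]. Squaring it to make equality a linear condition is standard for probabilistic automata (see [3]). Our use of a slack variable resembles the universality proof for transportation polytopes [11], and the minimax step in Lemma 2 is Yao's principle [20].

## 2 Preliminaries

### 2.1 Probabilistic Automata

We write $\mathcal D(S)$ for the distributions on a finite set $S$, and $\delta_s$ for the distribution concentrated on $s$.

**Definition 1 (Probabilistic automaton).** A *probabilistic automaton (PA)* $P$ consists of a finite set $S_P$ of states, an initial state $s_P$, a finite set $\mathit{Act}$ of visible actions, and finitely many transitions $s\xrightarrow{a}\mu$. Here $a\in \mathit{Act}\cup\{\tau\}$, and $\mu\in\mathcal D(S_P)$ is rational.

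Unless stated otherwise, the implementation $P$ and the specification $Q$ have the same visible actions and no internal ($\tau$) transitions. We abbreviate $s\xrightarrow{a}\delta_{s'}$ to $s\xrightarrow{a}s'$. A PA is

- a *labelled transition system (LTS)* if all its transitions have this form;
- *reactive* if it has at most one transition per state and action;
- a *Markov chain* if it has at most one transition per state.

A reactive LTS is called *deterministic*. The set $\mathit{Tr}(s)$ contains the action sequences of the finite paths from $s$ whose steps have positive probability, and $\mathit{Tr}(P)=\mathit{Tr}(s_P)$.

Transitions are lifted to distributions. We write $\nu\xrightarrow{a}\nu'$ if $\nu'=\sum_q\nu(q)\mu_q$, where for each $q$ in the support of $\nu$, the distribution $\mu_q$ is a convex combination of targets of $a$-transitions of $q$.

### 2.2 Simulations

**Definition 2 (Forward simulation).** A relation $R\subseteq S_P\times\mathcal D(S_Q)$ is a *forward simulation* from $P$ to $Q$ if $s_P\,R\,\delta_{s_Q}$ and the following holds. Whenever $s\,R\,\nu$ and $s\xrightarrow{a}\mu$, there are distributions $\nu_{s'}$, for $s'$ in the support of $\mu$, such that
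$$s'\,R\,\nu_{s'}\qquad\text{and}\qquad \nu\xrightarrow{a}\sum_{s'}\mu(s')\,\nu_{s'} .$$
It is a *failure simulation* if, in addition, $s\,R\,\nu$ implies that the states in the support of $\nu$ enable only actions that $s$ enables. We write $P\preceq Q$ and $P\preceq_F Q$, respectively, if such a relation exists.

The usual definition allows $\nu_{s'}$ to be a convex combination of distributions related to $s'$. It yields the same preorders, since each set $\{\nu\mid s\,R\,\nu\}$ can be replaced by its convex hull.

### 2.3 Contexts and Tests

In a parallel composition, shared visible actions are taken jointly, with the product distribution, and all other actions are interleaved. Schedulers may randomize and see the whole history. We write $P\le_{DC}Q$ if, for every context $C$, every trace distribution of $P\|C$ is a trace distribution of $Q\|C$.

A *test* $T$ is a PA with visible actions $\mathit{Act}\cup\{\omega\}$, possibly with $\tau$-transitions. Let $\Pr^{\max}(P,T)$ and $\Pr^{\min}(P,T)$ be the extremal probabilities that $P\|T$ performs $\omega$, over schedulers that do not stop while a transition is enabled. We write $P\le_{may}Q$ if $\Pr^{\max}(P,T)\le\Pr^{\max}(Q,T)$ for all tests $T$. We write $Q\le_{must}P$ if $\Pr^{\min}(Q,T)\le\Pr^{\min}(P,T)$ for all tests $T$.

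We use the following known characterizations.

**Proposition 1 ([19,13] for $\le_{DC}$; [6] for testing).** *For finite PAs without internal transitions:*

1. *$P\preceq Q$ iff $P\le_{DC}Q$ iff $P\le_{may}Q$;*
2. *$P\preceq_F Q$ iff $Q\le_{must}P$.*

We call these five relations the *refinement preorders*.

Our counterexamples will be very simple tests. An *observer* is a finite acyclic test with three kinds of states:

- a *coin* has a single $\tau$-transition;
- an *offer* has non-probabilistic transitions labelled with distinct actions from $\mathit{Act}$;
- a *verdict* either accepts, by performing $\omega$ and stopping, or rejects, by stopping.

**Definition 3 (Full separation).** The pair $(P,Q)$ is *fully separated* if for every $\varepsilon>0$ there is an observer $O$ such that neither $P\|O$ nor $Q\|O$ can deadlock before a verdict, and
$$\Pr{}^{\min}(P,O)\ge1-\varepsilon,\qquad \Pr{}^{\max}(Q,O)\le\varepsilon .$$

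Exchanging the verdicts gives an observer $\overline O$ with $\Pr^{\max}(P,\overline O)\le\varepsilon$ and $\Pr^{\min}(Q,\overline O)\ge 1-\varepsilon$. Hence, in a fully separated pair, $P$ refines $Q$ in none of the five senses.

## 3 Undecidability of Refinement

### 3.1 Examples

We begin with two examples of how a coin in the implementation constrains the scheduler of a non-probabilistic specification.

**Example 1 (Guessing a secret).** On action $a$, the specification $Q_k$ nondeterministically picks a secret $j\in\{1,\dots,k\}$. It then accepts one query $c_i$. It may always answer *no*, and it may answer *yes* if $i=j$. The implementation $P_k$ performs $a$, picks nothing, and answers any query by tossing a fair coin. The two automata have the same traces.

We have $P_2\preceq Q_2$, because the state after $a$ is simulated by the uniform distribution on the two secrets. But $P_3\not\preceq Q_3$, because three secrets cannot each have probability $\frac12$. An observer that performs $a$ and only then draws a uniform query hears *yes* with probability $\frac12$ from $P_3$, and at most $\frac13$ from $Q_3$. ∎

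**Example 2 (Comparing probabilities).** Now let queries be sets $A$ of secrets, with *yes* allowed if the secret is in $A$. An implementation that answers $A$ by a fair coin forces $\nu(A)\ge\frac12$. If it does so both for $\{1,9\}$ and for the complement of $\{2,9\}$, then $\nu(1)\ge\nu(2)$. The scheduler can adapt $\nu(9)$ to the other two values, so the comparison does not fix either of them. ∎

### 3.2 Urn Programs

We organize such constraints into programs. Let $U=\{0,1,\dots,9\}$ be a set of *urns*.

**Definition 4 (Urn program).** An *urn program* $\Pi=(L,\ell_0,\mathit{next},\mathcal C)$ consists of a finite set $L$ of locations, an initial location $\ell_0$, a partial function $\mathit{next}:L\times U\to L$, and a set $\mathcal C(\ell)\subseteq 2^U$ of *checks* for each location $\ell$.

A *route* is a word $w\in U^*$ along which $\mathit{next}$ is defined from $\ell_0$. We write $\ell_w$ for the location it reaches. A *valuation* is a distribution on $U$. It is *admissible* at $\ell$ if it gives probability at least $\frac12$ to every $A\in\mathcal C(\ell)$.

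A *run* on the route $i_1\dots i_h$ is a sequence of valuations $\nu_0=\delta_0,\nu_1,\dots,\nu_h$ such that each $\nu_t$ is admissible at $\ell_{i_1\dots i_t}$, and $\nu_t$ agrees with $\nu_{t-1}$ outside $\{0,i_t\}$. Thus an edge labelled $i$ allows mass to be exchanged between urn $i$ and the reserve urn $0$. An edge labelled $0$ changes nothing.

The program is *safe* if we can choose a valuation $\nu_w$ for every route $w$ so that, for each route, the valuations of its prefixes form a run on it. The program is *blocked* if some route has no run.

### 3.3 From Programs to Automata

We translate a program into a refinement problem in two ways. The first puts the program into the implementation, and the second puts it into the specification.

The alphabet consists of the *work actions* $m_i$ for $i\in U$ and $c_A$ for $A\subseteq U$, and of the *reports* $\mathit{yes}$ and $\mathit{no}$. Each automaton has two special states $\top$ and $\bot$. Their only transitions lead to the initial state, with the labels $\mathit{yes}$ and $\mathit{no}$ respectively. We call all other states *working*.

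Let $\mathit{coin}=\frac12\delta_\top+\frac12\delta_\bot$. Write $j\leadsto_i j'$ if $j'=j$ or $\{j,j'\}=\{0,i\}$.

**The fixed specification $Q_\star$** has working states $U$ and initial state $0$, so it has twelve states. Its transitions from an urn $j$ are:

- $j\xrightarrow{m_i}j'$ if $j\leadsto_i j'$;
- $j\xrightarrow{c_A}\top$ if $j\in A$;
- $j\xrightarrow{a}\bot$ for every work action $a$.

**The implementation $P_\Pi$** has working states $L$ and initial state $\ell_0$. Its transitions from a location $\ell$ are:

- $\ell\xrightarrow{m_i}\mathit{next}(\ell,i)$ if this is defined;
- $\ell\xrightarrow{c_A}\mathit{coin}$ if $A\in\mathcal C(\ell)$;
- $\ell\xrightarrow{a}\bot$ for every remaining work action $a$.

**The fixed implementation $P_\star$** has one working state $\star$, which is initial. It has the transitions $\star\xrightarrow{m_i}\star$ and $\star\xrightarrow{c_A}\mathit{coin}$ for all $i$ and $A$.

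**The specification $Q_\Pi$** has working states $(L\times U)\cup\{\mathit{free}\}$ and initial state $(\ell_0,0)$. Its transitions from these states are:

- $(\ell,j)\xrightarrow{m_i}(\mathit{next}(\ell,i),j')$ if $\mathit{next}(\ell,i)$ is defined and $j\leadsto_i j'$;
- $(\ell,j)\xrightarrow{m_i}\mathit{free}$ if $\mathit{next}(\ell,i)$ is undefined;
- $(\ell,j)\xrightarrow{c_A}\bot$ always, and $(\ell,j)\xrightarrow{c_A}\top$ if $j\in A$ or $A\notin\mathcal C(\ell)$;
- $\mathit{free}\xrightarrow{m_i}\mathit{free}$, $\mathit{free}\xrightarrow{c_A}\top$ and $\mathit{free}\xrightarrow{c_A}\bot$ for all $i$ and $A$.

Both implementations are reactive, and both specifications are LTSs. In all four automata, a working state enables exactly the work actions.

**Lemma 1.** *If $\Pi$ is safe, then $P_\Pi\preceq_F Q_\star$ and $P_\star\preceq_F Q_\Pi$.*

*Proof.* Let $(\nu_w)_w$ witness safety. For the first pair, relate $\ell_w$ to $\nu_w$ for every route $w$, relate $\top$ to $\delta_\top$, and relate $\bot$ to $\delta_\bot$. Related states enable the same actions. The reports lead back to the pair $(\ell_0,\delta_0)$. It remains to match the transitions of $\ell_w$.

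- If $wi$ is a route, then $\nu_w\xrightarrow{m_i}\nu_{wi}$. Indeed, the urns outside $\{0,i\}$ keep their mass, and each of $0$ and $i$ can move to both.
- If $A\in\mathcal C(\ell_w)$, then $\nu_w(A)\ge\frac12$. Let each urn in $A$ move to $\top$ with probability $1/(2\nu_w(A))$, and let all other mass move to $\bot$. This gives $\nu_w\xrightarrow{c_A}\mathit{coin}$.
- Every other work action $a$ is matched by $\nu_w\xrightarrow{a}\delta_\bot$.

For the second pair, relate $\star$ to $\delta_{\mathit{free}}$ and to all products $\delta_{\ell_w}\otimes\nu_w$, and treat $\top$ and $\bot$ as before. The first two cases above are unchanged. An action $m_i$ that leaves the program is matched by moving to $\mathit{free}$. An action $c_A$ with $A\notin\mathcal C(\ell_w)$ can be answered by both $\top$ and $\bot$ from every urn, so it can be answered by $\mathit{coin}$. Finally, $\mathit{free}$ matches every transition of $\star$. ∎

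For a blocked program we construct the observers explicitly. They perform one random spot check per round, and do not decide on it before it is due.

**Lemma 2.** *If $\Pi$ is blocked, then $(P_\Pi,Q_\star)$ and $(P_\star,Q_\Pi)$ are fully separated.*

*Proof.* Let $i_1\dots i_h$ be a route without a run.

**Weights for the checks.** Let $\Omega$ be the finite set of sequences $j_0\dots j_h$ with $j_0=0$ and $j_{t-1}\leadsto_{i_t}j_t$ for all $t\ge 1$. Let
$$C=\{(t,A)\mid 0\le t\le h,\ A\in\mathcal C(\ell_{i_1\dots i_t})\}.$$
The set $C$ is nonempty, since otherwise the constant sequence $\delta_0$ would be a run.

Consider the matrix game with rows $\Omega$, columns $C$, and payoff $[j_t\in A]$ for the row player. The marginals $\nu_0,\dots,\nu_h$ of a distribution on $\Omega$ satisfy all conditions on a run, except possibly admissibility. There is no run, so every such distribution has $\nu_t(A)<\frac12$ for some $(t,A)\in C$. The value $\gamma$ of the game is attained, and therefore $\gamma<\frac12$. By the minimax theorem, there is a rational distribution $\lambda$ on $C$ with
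$$\sum_{(t,A)\in C}\lambda(t,A)\,[j_t\in A]\ \le\ \gamma\qquad\text{for all } j_0\dots j_h\in\Omega. \tag{1}$$

**One round.** Let $\Lambda_t$ be the total weight of the pairs $(t',A)$ with $t'\ge t$. A round starts in stage $0$. In stage $t$, the observer makes a random choice.

- With probability $\lambda(t,A)/\Lambda_t$, it offers $c_A$, and afterwards offers both reports.
- With probability $\Lambda_{t+1}/\Lambda_t$, it offers $m_{i_{t+1}}$ and proceeds to stage $t+1$.

Stages with $\Lambda_t=0$ are never reached. Together with every work action, the observer also offers $\mathit{no}$. The round ends at the first report, and it is *won* if this report is $\mathit{yes}$.

No deadlock is possible. Working states enable every work action, $\bot$ enables $\mathit{no}$, and $\top$ is entered only when both reports are offered next. At the end of a round, the observed automaton is back in its initial state.

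Each implementation follows the route and answers the check by a fair coin. It therefore wins the round with probability exactly $\frac12$.

For either specification, let $W_t(j)$ be the maximal probability of winning from the start of stage $t$ in urn $j$. Put $V_t(j)=\Lambda_tW_t(j)$, and $V_t(j)=0$ if $\Lambda_t=0$. Moving to $\bot$ loses the round, so
$$V_t(j)=\sum_{A}\lambda(t,A)\,[j\in A]+\max_{j\leadsto_{i_{t+1}}j'}V_{t+1}(j'),$$
where the last term is absent for $t=h$. Unfolding this recursion shows that $V_0(0)$ is the maximum over $\Omega$ of the left side of (1). Since $\Lambda_0=1$, every scheduler wins the round with probability at most $\gamma$.

**Repetition.** The observer $O$ plays $N$ rounds, and accepts iff at least $N(\gamma+\frac12)/2$ of them are won. For the implementation, the number of won rounds is binomial with parameters $N$ and $\frac12$. For the specification, each round is won with conditional probability at most $\gamma$, whatever happened before. The number of won rounds is then stochastically dominated by a binomial variable with parameters $N$ and $\gamma$. By the weak law of large numbers, both bounds of Definition 3 hold for large $N$. ∎

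### 3.4 Linear Arithmetic with Urns

We now show how to compute with urn programs. Write $x_i$ for the mass in urn $i$, and $x_I=\sum_{i\in I}x_i$. We use $x_1,\dots,x_6$ as *data*, $x_7$ and $x_8$ as scratch space, and $x_9$ as slack. There are two instructions.

- **set $i$**, for $1\le i\le 8$, is an edge labelled $i$.
- The **comparison** $x_I\ge x_J$, for $I,J\subseteq\{1,\dots,8\}$, is an edge labelled $9$ into a location with the two checks $I\cup\{9\}$ and $U\setminus(J\cup\{9\})$.

An equation stands for two comparisons. A sequence of instructions stands for a chain of fresh locations, with no checks other than those stated. Call a valuation *light* if $x_1+\dots+x_8\le\frac12$ and $x_9\le\frac12$.

**Lemma 3.**

1. *In every run, **set** $i$ changes none of $x_1,\dots,x_8$ except $x_i$. A comparison changes none of them, and the compared inequality holds.*
2. *From a light valuation, **set** $i$ can give $x_i$ any nonnegative value that keeps $x_1+\dots+x_8\le\frac12$, and every true comparison can be passed. In both cases the resulting valuation can be taken to be light.*

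*Proof.* The checks of a comparison say that $x_I+x_9\ge\frac12\ge x_J+x_9$. This gives (1).

For (2), pass a comparison by choosing $x_9=\frac12-x_J$, which lies in $[0,\frac12]$. After either instruction, the urns $1,\dots,9$ hold total mass at most $1$, and urn $0$ takes the rest. ∎

For a data index $i$ and $j\in\{1,\dots,6,8\}\setminus\{i\}$, we define three macros.

| Macro | Instructions |
|---|---|
| $\mathit{add}(i,j)$ | set $7$; $\ x_7=x_i+x_j$; set $i$; $\ x_i=x_7$ |
| $\mathit{double}(i)$ | set $8$; $\ x_8=x_i$; $\ \mathit{add}(i,8)$ |
| $\mathit{halve}(i)$ | set $7$; set $8$; $\ x_7=x_8$; $\ x_7+x_8=x_i$; set $i$; $\ x_i=x_7$ |

By Lemma 3(1), in every run each macro has the effect on $x_i$ that its name indicates, and leaves the other data unchanged.

In the *intended execution* of a macro, each **set** chooses the value demanded by the equations that follow. That value is always the old or the new value of $x_i$. Consider the invariant
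$$x_1+\dots+x_6\le\tfrac16,\qquad x_7\le\tfrac16,\qquad x_8\le\tfrac16,\qquad x_9\le\tfrac12, \tag{2}$$
which implies lightness. Suppose that (2) holds before a macro, and that the data resulting from the macro sum to at most $\frac16$. Then, by Lemma 3(2), the intended execution is possible and maintains (2) throughout.

An instance of Post's correspondence problem (PCP) is a list $(u_1,v_1),\dots,(u_K,v_K)$ of pairs of binary words. A *solution* is a nonempty sequence $k_1\dots k_n$ with $u_{k_1}\cdots u_{k_n}=v_{k_1}\cdots v_{k_n}$. The existence of a solution is $\Sigma^0_1$-complete [17].

**Lemma 4.** *From a PCP instance one can compute an urn program that is blocked if the instance has a solution, and safe if it has none.*

*Proof.* For a sequence $\kappa=k_1\dots k_n$, let $X$ and $Y$ be the numbers with binary expansions $1u_{k_1}\cdots u_{k_n}$ and $1v_{k_1}\cdots v_{k_n}$. A nonempty $\kappa$ is a solution iff $X=Y$.

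Appending the index $k$ maps $(X,Y)$ to $(\alpha X+u,\ \beta Y+v)$. Here $\alpha=2^{|u_k|}$ and $\beta=2^{|v_k|}$, and $u$ and $v$ are the numerical values of $u_k$ and $v_k$. We pass to the self-composition of this affine system by setting
$$z(\kappa)=(X^2,\ 2XY,\ Y^2,\ X,\ Y,\ 1)^{\mathsf T}.$$
Then $z(\epsilon)=(1,2,1,1,1,1)^{\mathsf T}$ and $z(\kappa k)=M_k\,z(\kappa)$, where
$$M_k=\begin{pmatrix}
\alpha^2&0&0&2\alpha u&0&u^2\\
0&\alpha\beta&0&2\alpha v&2\beta u&2uv\\
0&0&\beta^2&0&2\beta v&v^2\\
0&0&0&\alpha&0&u\\
0&0&0&0&\beta&v\\
0&0&0&0&0&1
\end{pmatrix}.$$
This matrix is upper triangular with nonnegative integer entries, and its diagonal entries are powers of two. Since $X$ and $Y$ are integers,
$$z_1+z_3\ge z_2+z_6\iff (X-Y)^2\ge1\iff X\ne Y. \tag{3}$$

The program consists of the following parts.

- **Initialization.** Execute set $1$; …; set $8$, and give the location reached the check $\{1,\dots,8\}$. Continue with the equations
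$$x_1=x_3,\quad x_1=x_4,\quad x_1=x_5,\quad x_1=x_6,\quad x_2=x_1+x_3,\quad x_7=x_1+\dots+x_6,\quad x_8=x_7 .$$
- **Block $k$.** Choose $e_k\ge1$ such that $2^{e_k}$ bounds every column sum of $M_k$. First, halve each data variable $e_k$ times. Second, for $i=1,\dots,6$ in this order, double $x_i$ exactly $\log_2 (M_k)_{ii}$ times, and then execute $\mathit{add}(i,j)$ exactly $(M_k)_{ij}$ times for each $j$ with $i<j\le6$. Finally, compare $x_1+x_3\ge x_2+x_6$.
- **Control.** Block $k$ starts at a location $b_k$ without checks, and its first edge is labelled $7$. For $k<K$, an edge labelled $0$ leads from $b_k$ to $b_{k+1}$. The initialization and every block end with an additional edge labelled $0$ into $b_1$.

In every run, the initialization leaves the data vector $\theta z(\epsilon)$ and $x_7=x_8=7\theta$ for some $\theta$. Its first check gives $21\theta\ge\frac12$, so $\theta>0$.

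In every run, block $k$ multiplies the data vector by $2^{-e_k}M_k$. This is because the variables $x_j$ with $j>i$ still have their halved values when row $i$ is processed. Hence, on the route that executes the blocks of $\kappa$, the data vector at the last comparison is a positive multiple of $z(\kappa)$.

We now prove the two claims.

(*Solution $\Rightarrow$ blocked.*) If $\kappa$ is a solution, the last comparison on this route is false by (3). By Lemma 3(1), the route has no run.

(*No solution $\Rightarrow$ safe.*) Initialize with $\theta=\frac1{42}$. This passes all checks of the initialization and establishes (2). Afterwards, use the intended execution of every macro.

Within a block, the data only decrease during the first phase and only increase during the second. By the choice of $e_k$, their sum at the end of the block is at most their sum at its beginning. So the sum never exceeds $\frac16$, and (2) is maintained. The final comparison of each block is true by (3), and it can be passed by Lemma 3(2). Every chosen valuation depends only on the part of the route traversed so far. The program is therefore safe. ∎

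### 3.5 The Undecidability Theorem

**Theorem 1.** *There are an LTS $Q_\star$ with twelve states and a reactive PA $P_\star$ with three states for which the following holds. From a PCP instance one can compute a reactive PA $P_\Pi$ and an LTS $Q_\Pi$ such that both pairs $(P,Q)=(P_\Pi,Q_\star)$ and $(P,Q)=(P_\star,Q_\Pi)$ satisfy:*

1. *if the instance has no solution, then $P\preceq_F Q$;*
2. *if the instance has a solution, then $(P,Q)$ is fully separated.*

*In either case, $\mathit{Tr}(P)\subseteq \mathit{Tr}(Q)$, and the only probabilistic transitions of $P$ are fair coins.*

*Proof.* Let $\Pi$ be the program of Lemma 4. Claims (1) and (2) follow from Lemmas 1 and 2.

For trace inclusion, both automata return to their initial states after a report, so it suffices to consider one round. The only nontrivial case is a route $w$ followed by $c_A$ and $\mathit{yes}$, with $A\in\mathcal C(\ell_w)$. Every check of our program contains urn $0$ or the label of the edge just taken. The specification can stay in urn $0$ until that edge, and then stay in or move into $A$. ∎

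**Corollary 1.**

1. *All five refinement preorders are undecidable, both for the fixed specification $Q_\star$ and for the fixed implementation $P_\star$. So is every relation that contains $\preceq_F$ and contains no fully separated pair.*
2. *The equivalences induced by the refinement preorders are undecidable.*
3. *None of these preorders and equivalences has a sound and complete recursively enumerable proof system for finite-state PAs.*
4. *No algorithm approximates $\sup_T\big(\Pr^{\max}(P,T)-\Pr^{\max}(Q,T)\big)$ with additive error less than $\frac12$.*

*Proof.* Claim (1) follows from Theorem 1 and Proposition 1.

For (2), let $P+Q$ be the disjoint union of the two automata, with a new initial state that has the transitions of both initial states. The two initial states enable the same actions, so $Q\preceq_F P+Q$. If the PCP instance has no solution, then also $P+Q\preceq_F Q$. To see this, combine the simulation of Theorem 1 with the identity on $Q$, and relate the new state to $\delta_{s_Q}$.

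If the instance has a solution, a scheduler of $P+Q$ can commit to $P$ in its first step. Then $\Pr^{\max}(P+Q,O)\ge1-\varepsilon$ and $\Pr^{\min}(P+Q,\overline O)\le\varepsilon$. So $P+Q$ refines $Q$ in none of the five senses.

Claim (3) holds because these reductions establish $\Pi^0_1$-hardness. For (4), the supremum is $0$ in case (1) of Theorem 1, and $1$ in case (2). ∎

The role of contexts deserves a comment. If $Q$ is an LTS and $\mathit{Tr}(P)\subseteq\mathit{Tr}(Q)$, then every trace distribution of $P$ is one of $Q$. Draw the whole trace first, and follow the lexicographically least path of $Q$ that carries it. Such a path exists by König's lemma, and the conditional probabilities of the resulting measure on paths define a scheduler. Thus, without a context, $P$ implements $Q$ in *all* instances of Theorem 1.

## 4 Bounded Refinement Checking

Theorem 1 rules out a complete procedure for proving refinement. We now give a complete procedure for refuting it, by the standard iteration on convex sets. For a bound $k$, it proceeds as follows.

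1. **Initial sets.** For $s\in S_P$, let $X^0_s=\mathcal D(S_Q)$. For failure simulation, keep only the distributions supported on states that enable no action disabled at $s$.
2. **Refinement of the sets.** Let $X^{n+1}_s$ contain those $\nu\in X^n_s$ such that, for every transition $s\xrightarrow{a}\mu$, there are $\nu_{s'}\in X^n_{s'}$ with $\nu\xrightarrow{a}\sum_{s'}\mu(s')\nu_{s'}$.
3. **Check.** If $\delta_{s_Q}\notin X^k_{s_P}$, report that refinement fails. Otherwise the result is inconclusive.

**Theorem 2 (Correctness and complexity).** *Refinement fails iff the procedure reports this for some $k$. Consequently, all five refinement preorders are $\Pi^0_1$-complete.*

*Proof.* The relation $\nu\xrightarrow{a}\nu'$ is a projection of a rational polytope, with one variable for the mass that takes each $a$-transition. Hence every $X^n_s$ is a computable rational polytope, possibly empty.

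($\Leftarrow$) By induction on $n$, every simulation relates $s$ only to elements of $X^n_s$. So a report excludes a simulation.

($\Rightarrow$) Suppose that there is no report for any $k$. Let $X_s=\bigcap_nX^n_s$, so that $\delta_{s_Q}\in X_{s_P}$. Take $\nu\in X_s$ and $s\xrightarrow{a}\mu$. The sets of witnesses $(\nu_{s'})_{s'}$ in step 2, for $n=0,1,\dots$, are nonempty, compact and decreasing. They have a common element, and its components lie in the sets $X_{s'}$. Thus $\{(s,\nu)\mid\nu\in X_s\}$ is a simulation.

This gives membership in $\Pi^0_1$, and hardness is Theorem 1. ∎

The upper bound for $\le_{DC}$ extends to automata with internal transitions. There, $\le_{DC}$ coincides with forward simulation in which the specification answers by weak transitions [13]. For each state and action, the targets of weak transitions form the convex hull of finitely many computable rational distributions [4]. We can take these as the transitions of $Q$ and apply the same procedure.

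## 5 Decidable Fragments

The reduction uses coins in the implementation, choices in the implementation, and nondeterminism in the specification. For specifications that are LTSs, the first three items below show that each of these is necessary. The first item is in essence the characterization of [13] for non-probabilistic systems.

**Theorem 3.** *The problem whether $P\preceq Q$ is decidable in each of the following cases:*

1. *$P$ is an LTS;*
2. *$P$ is a Markov chain and $Q$ is an LTS;*
3. *$Q$ is a deterministic LTS;*
4. *$Q$ has at most two states.*

*In cases (2) and (3), $P\preceq Q$ holds iff $\mathit{Tr}(P)\subseteq\mathit{Tr}(Q)$.*

*Proof.* (1) Let $E\subseteq S_P\times S_Q$ be the greatest relation with the following property. If $s\,E\,q$ and $s\xrightarrow{a}s'$, then some transition $q\xrightarrow{a}\mu$ satisfies $s'\,E\,q'$ for all $q'$ in the support of $\mu$. This relation is computable by fixpoint iteration.

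If $s_P\,E\,s_Q$, we obtain a forward simulation by relating $s$ to all distributions supported on $\{q\mid s\,E\,q\}$. Conversely, given a forward simulation $R$, the pairs $(s,q)$ with $s\,R\,\nu$ and $\nu(q)>0$ for some $\nu$ form a relation with the stated property. So $P\preceq Q$ iff $s_P\,E\,s_Q$.

For (2) and (3), first note that simulation always implies trace inclusion. Indeed, by induction on the length of the trace, if $s\,R\,\nu$, then each trace of $s$ is a trace of some state in the support of $\nu$. Trace inclusion is decidable, so it remains to prove the converse in both cases.

(2) Relate $s$ to $\nu$ if a state $q$ with law $\nu$ and a random maximal path $\rho$ of $P$ from $s$ can be coupled so that, almost surely, $Q$ has a path from $q$ with the trace of $\rho$. By König's lemma, trace inclusion implies that $s_P$ is related to $\delta_{s_Q}$.

Take such a coupling, and let $s\xrightarrow{a}\mu$ be the transition of $s$. Let $\rho'$ be $\rho$ without its first step. Let $q'$ be the first $a$-successor of $q$, in a fixed order, from which $Q$ has a path with the trace of $\rho'$. Let $\nu_{s'}$ be the law of $q'$ conditioned on $\rho'$ starting in $s'$. Under this condition, $\rho'$ is a random maximal path from $s'$, so $s'$ is related to $\nu_{s'}$. The law of $q'$ is $\sum_{s'}\mu(s')\nu_{s'}$, and it is an $a$-successor of $\nu$.

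(3) Relate $s$ to $\delta_q$ if $\mathit{Tr}(s)\subseteq\mathit{Tr}(q)$. If $s\xrightarrow{a}\mu$, then $q$ has a unique $a$-successor $q'$, and $\mathit{Tr}(s')\subseteq\mathit{Tr}(q')$ for all $s'$ in the support of $\mu$.

(4) The sets $X_s$ in the proof of Theorem 2 are compact and convex. With at most two states, each of them is empty or a closed interval. The existence of a simulation of this shape is a first-order sentence over the reals, obtained by quantifying over the endpoints. Such sentences are decidable [18]. ∎

## 6 Conclusion

We showed that probabilistic forward simulation, the trace distribution precongruence, and may and must testing are $\Pi^0_1$-complete for finite-state probabilistic automata without internal transitions. The lower bound needs only fair coins in the implementation and no probabilities in the specification, and it holds when either side is fixed. It also excludes approximation and complete proof systems. The underlying reason is that a context can compare alternative executions of one scheduler, much as a hyperproperty does, and these comparisons suffice to program the scheduler's random choices.

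We have not determined the smallest specification for which refinement is undecidable. It has between three and twelve states. Another question for future work is whether refinement is decidable for the restricted forms of nondeterminism that occur in specifications of atomic objects.
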